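# The joint law of synaptic weights in optimal attractor networks: consequences for reciprocity, motifs and degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recurrent network can store binary patterns by letting each neuron choose its incoming weights so as to maximize their stability. Nothing in this rule ties $J_{ij}$ to $J_{ji}$. Nevertheless, Brunel (2016) predicted by the non-rigorous cavity method that, in an excitatory network, reciprocal connections are over-represented and stronger than one-way connections, as they are in cortex.

We prove this prediction and determine the limiting law of every finite sub-array of the weight matrix. The limit is an entrywise function of an explicit Gaussian array. The result holds for binary patterns of any fixed coding level, at every load below capacity, and for every asymptotically optimal choice of weights.

The same theorem gives the degree of symmetry of Gardner's fully connected network with signed weights. For unbiased patterns it tends to $1$ at zero load and to $2/\pi$ at capacity.

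## 1 Introduction

Storing patterns as fixed points of a network of $N$ threshold neurons amounts to solving $N$ perceptron problems, one for each row of the weight matrix $J$. These problems share their data in an unusual way: the activity of neuron $j$ is an input in problem $i$ and the label in problem $j$. This paper is about the dependence that this creates between the entries of $J$. The question has come up in at least two settings.

1. *Symmetry of optimal couplings.* Krauth, Nadal and Mézard [15] singled out $\sum J_{ij}J_{ji}/\sum J_{ij}^2$ as one of two parameters governing retrieval. Gardner, Gutfreund and Yekutieli [12] computed its typical value for strongly diluted networks, and used simulations for fully connected ones.
2. *Cortical connectivity.* Connections between pyramidal cells are sparse, and reciprocal pairs are unexpectedly frequent and strong [25]. Brunel [6] proposed that these features are consequences of optimal storage with nonnegative weights. Building on [7, 16], he derived a truncated bivariate Gaussian law for $(J_{ij},J_{ji})$ by the cavity method. Related numerical studies include [1, 28].

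A single row is by now well understood. Gardner's formula [11] was proved in [24, 26], and universality of max-margin classifiers in [17]. Overlaps between two estimators fitted to shared data can also be computed [3]. These results describe averages over the coordinates of one or two rows. They do not see the pair $(J_{ij},J_{ji})$, which consists of the two exceptional coordinates where input and label are exchanged. To our knowledge, no rigorous result on this pair was available for either model.

We obtain the limit of all finite sub-arrays, and hence of pair statistics, degree distributions and motif densities. The form of the pair law is Brunel's. We claim no priority for it, and we have not compared our expression for its correlation term by term with the one in his supplementary notes. Our contributions are the proof and the limit theorem for the whole array.

Section 2 states the main theorem and explains where it comes from. Section 3 contains the proofs, and Section 4 the consequences for the two settings above. We conclude in Section 5. Some facts about scalar equations are proved in the Appendix.

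## 2 Strategy and exposition of the results

### 2.1 The networks

Fix $f\in(0,1)$ and let $P/N\to\alpha>0$. The patterns $\eta_j^\mu$, for $j\le N$ and $\mu\le P$, are i.i.d. Bernoulli$(f)$. Put
$$
s_j^\mu=2\eta_j^\mu-1,\qquad \xi_j^\mu=\frac{\eta_j^\mu-f}{\sqrt{f(1-f)}} .
$$
We write $(s,\xi)$ for a generic copy of this pair and $G$ for an independent standard normal variable. The *stability* of weights $w=(w_j)_{j\ne i}$ and threshold $\vartheta\in\mathbb R$ at neuron $i$ is
$$
\kappa_i(w,\vartheta)=\min_{\mu\le P}\ s_i^\mu\Big(N^{-1/2}\sum_{j\ne i}w_j\xi_j^\mu-\vartheta\Big).
$$
Let $\alpha_0=1/\min_\vartheta \mathbb E\,(s(G-\vartheta))_-^2$ be Gardner's capacity, which equals $2$ when $f=1/2$. We consider two sets $\mathcal W$ of admissible weights.

- **(S) Signed weights:** $\sum_jw_j^2\le N$. Here we assume $\alpha<\alpha_0$.
- **(E) Excitatory weights:** $w_j\ge0$ and $\sum_jw_j\le N$. Here we assume $\alpha<\alpha_0/2$.

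Let $\kappa_i^*$ be the maximum of $\kappa_i$ over $\mathcal W\times\mathbb R$. A sequence of random matrices $J$ with admissible rows $J_i$ and thresholds $\vartheta_i$ is *asymptotically optimal* if, for every $\varepsilon>0$, the fraction of neurons with $\kappa_i(J_i,\vartheta_i)<\kappa_i^*-\varepsilon$ tends to $0$ in probability.

### 2.2 The optimal weights are a function of a Gaussian array

Let $\varphi(h)=h$ and $B=0$ in case (S), and let $\varphi(h)=(h-B)_+$ in case (E). Put
$$
\tau(s,z)=s\,\big(\kappa-s(z-\theta)\big)_+ .
$$
When no argument is shown, $\varphi$ and $\tau$ are evaluated at $G$ and $(s,G)$, and $\|\varphi\|,\|\tau\|$ are their $L^2$ norms. The parameters $\kappa>0$ and $\theta$, together with $B>0$ in case (E), solve
$$
\mathbb E\tau=0,\qquad \alpha\,\mathbb E\tau^2=\frac{(\mathbb E\varphi')^2}{\mathbb E\varphi^2},\qquad\text{and in case (E)}\quad \alpha\,\mathbb P(\tau\ne0)=\mathbb P(G>B).\tag{1}
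$$
These are the usual equations for a single perceptron. Let $m=1$ in case (S) and $m=\mathbb E\varphi$ in case (E).

Write $\tau(s,z)=\bar\tau(z)+\xi\,\tilde\tau(z)$, that is,
$$
\bar\tau=f\,\tau(1,\cdot)+(1-f)\,\tau(-1,\cdot),\qquad \tilde\tau=\sqrt{f(1-f)}\,\big(\tau(1,\cdot)-\tau(-1,\cdot)\big).
$$
Let $\langle a,b\rangle_\rho=\mathbb E\,a(G)b(G')$, where $G,G'$ are standard normal with correlation $\rho$, and set
$$
\mathcal F(\rho)=\frac{\langle\varphi,\varphi\rangle_\rho}{\mathbb E\varphi^2},\qquad
\mathcal G(\rho)=\frac{\langle\bar\tau,\bar\tau\rangle_\rho}{\mathbb E\tau^2},\qquad
\mathcal K(\rho)=\frac{\langle\tilde\tau,\tilde\tau\rangle_\rho}{\mathbb E\tau^2}.
$$
Let $(r,\gamma)\in[0,1)^2$ solve
$$
\gamma=\mathcal G(r),\qquad r=\mathcal F(\gamma).\tag{2}
$$
Lemma A.1 shows that (1) has a solution and that (2) then has exactly one. Finally, put
$$
\mathsf a=\mathcal G'(r),\quad \mathsf b=\mathcal K(r),\quad \mathsf c=\mathcal F'(\gamma),\quad \mathsf d=\frac{\langle\bar\tau',\tilde\tau\rangle_r}{\mathbb E\tau^2},\qquad
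\boxed{\ \lambda=\mathsf b+\frac{\mathsf c\,\mathsf d^2}{1-\mathsf a\mathsf c}\ }\tag{3}
$$
We will see that $\lambda>0$ and $\gamma+\lambda\le1$. For $i\ne j$, let
$$
Z_{ij}=\sqrt\gamma\;Y_j+\sqrt\lambda\;Y_{\{i,j\}}+\sqrt{1-\gamma-\lambda}\;Y_{(i,j)},\tag{4}
$$
where the $Y$'s are independent standard normal variables indexed by neurons, unordered pairs and ordered pairs.

**Theorem 2.1.** *In both models, $\kappa_i^*\to\kappa\|\varphi\|/m$ in probability for each $i$. For every asymptotically optimal $J$, every $k\ge2$ and every bounded continuous $\psi:\mathbb R^{k(k-1)}\to\mathbb R$,*
$$
\frac1{N^k}\sum_{i_1,\dots,i_k\ \mathrm{distinct}}\psi\big((J_{i_ai_b})_{a\ne b}\big)\ \longrightarrow\ \mathbb E\,\psi\big((\varphi(Z_{ab})/m)_{a\ne b}\big)\quad\text{in probability.}
$$

The proof applies to any solution of (1). Since the limits determine $B$ and $\kappa$, and $\kappa$ determines $\theta$, that solution is unique.

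### 2.3 Heuristics

This subsection is not used in the proofs. Let $U(y)\in\mathbb R^P$ be the vector of Lagrange multipliers of the perceptron with labels $y$, computed without the inputs $i$ and $j$. Adding input $j$ to problem $i$ should produce the weight $\varphi(A_{ij})/m$, where
$$
A_{ij}=N^{-1/2}\,\xi_j\cdot U(\xi_i).
$$
Expand $U(y)=\mathbb EU+Dy+(\text{higher-order terms in }y)$. The constant term contributes a variable that depends on $j$ only. The linear term contributes $N^{-1/2}\xi_j^\top D\xi_i$, which is correlated with $N^{-1/2}\xi_i^\top D\xi_j$. The remaining terms are uncorrelated across ordered pairs. This suggests (4), with $\gamma\approx\|\mathbb EU\|^2/N$ and $\lambda\approx\operatorname{tr}(D^2)/N$.

**General strategy.** In case (E) the optimum solves a linear program with discrete data, so we do not perturb it directly. We replace it by a leave-one-out iteration, for which the representation through $A_{ij}$ holds by construction. We show that all nearly optimal weights are close to this iteration. We then prove that $(A_{ij})$ is jointly Gaussian in the limit, and compute $\operatorname{tr}(D^2)$. The last step needs care because $D$ need not be symmetric.

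## 3 Results and proofs

**Notations.** For vectors and matrices, $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. "With high probability" means with probability tending to $1$. Throughout, $X$ is a $P\times n$ matrix of i.i.d. copies of $\xi/\sqrt N$, with $n/N\to1$. All moments of $\|X\|$ are bounded, and $\|X\|\le C$ with high probability [27]. This remains true if some entries are replaced by $\mathcal N(0,1/N)$ variables.

We use three published results.

- **Invariance principle** [18]. Let $R_N$ be centered multilinear polynomials of bounded degree and variance. The influence of a variable is the sum of the squared coefficients of the monomials containing it. If the largest influence tends to $0$, then replacing i.i.d. copies of $\xi$ by standard normal variables changes $\mathbb E\psi(R_N)$ by $o(1)$, for bounded Lipschitz $\psi$. Also, every multilinear polynomial $R$ of degree $d$ in copies of $\xi$ satisfies $\mathbb ER^4\le C_d(\mathbb ER^2)^2$.
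- **Peccati–Tudor theorem** [22], [19, Theorem 6.2.3]. Consider vectors of fixed length whose components lie in Gaussian Wiener chaoses of fixed orders. If the covariance matrix converges and each component converges in law to a possibly degenerate normal variable, then the vector converges to a Gaussian vector.
- **Gordon's inequality** [13]. Let $\Xi,g,g',g_0$ be independent standard Gaussian arrays. For compact index sets and continuous $a,b,\Theta$,
$$
\mathbb E\min_x\max_\omega\big[b(\omega)^\top\Xi a(x)+g_0\|a(x)\|\|b(\omega)\|+\Theta(x,\omega)\big]\ge
\mathbb E\min_x\max_\omega\big[\|a(x)\|\,g\cdot b(\omega)+\|b(\omega)\|\,g'\cdot a(x)+\Theta(x,\omega)\big].
$$

### 3.1 A central limit theorem for exchanged arguments

Let $y$ consist of $P$ independent copies of $\xi$. A map $U(y)\in\mathbb R^P$ has an orthogonal expansion $U=\sum_lU^{(l)}$ into homogeneous multilinear parts. Obtain $y^p$ from $y$ by keeping each coordinate with probability $p$ and resampling it otherwise. Then
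$$
T_pU(y):=\mathbb E[U(y^p)\mid y]=\sum_lp^lU^{(l)}(y).
$$
Put $D=\mathbb E[U(y)y^\top]$ and $I_\nu=\mathbb E\|U-\mathbb E_\nu U\|^2$, where $\mathbb E_\nu$ averages over $y_\nu$ only.

The next lemma says that concentration of overlaps is enough for joint normality. Its proof uses the transfer between Gaussian and discrete chaos developed in [20].

**Lemma 3.1.** *Let $U=U_N$ be deterministic maps such that:*

*(i) $N^{-1}U(y)\cdot U(y^p)\to q(p)$ in $L^1$ for every rational $p\in[0,1]$, where $q$ is deterministic and continuous at $1$;*

*(ii) $N^{-2}\sum_\mu\big[(\mathbb EU_\mu^2)^2+I_\mu^2\big]\to0$.*

*Let $\xi_1,\dots,\xi_k$ be independent copies of $y$, and set $A_{ij}=N^{-1/2}\xi_j\cdot U(\xi_i)$ for $i\ne j$. For distinct $i,i',j$,*
$$
\mathbb EA_{ij}^2=\frac{\mathbb E\|U\|^2}N,\qquad \mathbb EA_{ij}A_{i'j}=\frac{\|\mathbb EU\|^2}N,\qquad \mathbb EA_{ij}A_{ji}=\frac{\operatorname{tr}D^2}N,
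$$
*and all other covariances vanish. If $A^G$ is the centered Gaussian array with this covariance, then $\mathbb E\psi(A)-\mathbb E\psi(A^G)\to0$ for every bounded Lipschitz $\psi$.*

*Proof.* The product $A_{ij}A_{i'j'}$ has mean zero unless $j\in\{i',j'\}$ and $j'\in\{i,j\}$. The remaining cases give the stated covariances.

We first show that $N^{-1}\|U^{(l)}(y)\|^2$ concentrates. Two conditionally independent noisy versions of $y$, with parameters $p$ and $p'$, have the law of $(y,y^{pp'})$. By (i) and Jensen's inequality, $N^{-1}T_pU\cdot T_{p'}U\to q(pp')$ in $L^1$. For rational $h>0$ with $lh\le1$, put
$$
V_h=\frac1{l!\,h^l}\sum_{j=0}^l(-1)^{l-j}\binom lj T_{jh}U .
$$
Then $N^{-1}\|V_h\|^2$ converges in $L^1$ to a constant. The coefficient of $U^{(l')}$ in $V_h$ is $h^{l'-l}$ times the Stirling number of the second kind $S(l',l)$. It equals $0$ for $l'<l$, equals $1$ for $l'=l$, and is at most $C_lh$ for $l'>l$. Letting $h\to0$ shows that $N^{-1}\|U^{(l)}\|^2$ minus its mean tends to $0$ in $L^1$.

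Let $A^{(l)}_{ij}=N^{-1/2}\xi_j\cdot U^{(l)}(\xi_i)$. Pass to a subsequence along which all covariances between these variables converge. Given $\xi_i$, the variable $A_{ij}^{(l)}$ is a sum of independent terms whose total variance converges in probability to a constant. Lyapunov's condition holds by (ii) and the fourth-moment bound for polynomials. So $A_{ij}^{(l)}$ is asymptotically normal.

Each $A_{ij}^{(l)}$ is multilinear and homogeneous of degree $l+1$, and its influences tend to $0$ by (ii). By the invariance principle, its Gaussian version is asymptotically normal too. By the Peccati–Tudor theorem, the Gaussian versions with $l\le L$ are jointly asymptotically normal. Applying the invariance principle to their linear combinations transfers this back to the $A_{ij}^{(l)}$.

Finally, the discarded part has variance
$$
N^{-1}\sum_{l>L}\mathbb E\|U^{(l)}\|^2\le\frac{q(1)-q(p)+o(1)}{1-p^L}.
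$$
Let $L\to\infty$ and then $p\uparrow1$. ∎

### 3.2 Leave-one-out iterations

We use the self-avoiding iteration of Chen and Tang [9], a variant of approximate message passing [2, 4]. They treat symmetric Gaussian matrices and smooth functions. We need rectangular discrete matrices, labels and piecewise smooth functions, so we give a proof.

View $X$ as edge weights $X_{uv}=X_{vu}$ on a complete bipartite graph, with $P$ pattern vertices and $n$ input vertices. Pattern vertices carry i.i.d. marks $y_\mu$, drawn from a fixed law on a finite set and independent of $X$.

A *program* is a finite list of functions $F_1,F_2,\dots$, called instructions. Each $F_k$ is attached to one side of the graph. Its arguments are the mark, if there is one, and the fields $x^l$, $l<k$, that live on that side. It creates a field $x^k$ on the opposite side: for a set $S$ of deleted vertices and $v\notin S$,
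$$
x_v^k(S)=\sum_{u\notin S}X_{uv}F_{k,u}(S\cup\{v\}),\qquad F_{k,u}(S)=F_k\big(y_u,(x_u^l(S))_l\big).\tag{5}
$$
These quantities do not involve any vertex of $S$. We omit $S$ when it is empty.

Let $\alpha_{(k)}=\alpha$ if $F_k$ is attached to the patterns, and $\alpha_{(k)}=1$ otherwise. The *limit law* on each side is defined recursively. The fields are centered, jointly Gaussian and independent of the mark, with
$$
\mathbb E\,x^kx^l=\alpha_{(k)}\,\mathbb E\,F_kF_l .\tag{6}
$$
We assume that each $F_k$ is locally Lipschitz with polynomially bounded gradient, and is $C^1$ outside a closed set that is null for the limit law. We set the gradient to zero on that set.

**Proposition 3.2.** *The following hold in every $L^p$, $p<\infty$.*

*(a) For $S$ of bounded size, $x_v^k(S)$ and $F_{k,v}(S)$ are $O(1)$. They change by $O(N^{-1/2})$ when one more vertex, different from $v$, is deleted.*

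*(b) Let $\psi$ have polynomial growth and be continuous almost everywhere for the limit law. The average of $\psi(y_v,x_v)$ over one side converges to its expectation under the limit law.*

*(c) For $v$ on the side opposite to $F_k$,*
$$
\sum_uX_{uv}F_{k,u}=x_v^k+\alpha_{(k)}\sum_l\mathbb E\Big[\frac{\partial F_k}{\partial x^l}\Big]F_{l,v}+o(1).
$$

*Proof.* If $(a_u)$ is independent of $(X_{uv})_u$, the Marcinkiewicz–Zygmund inequality gives, for $p\ge2$,
$$
\Big\|\sum_uX_{uv}a_u\Big\|_{L^p}\le C_p\max_u\|a_u\|_{L^p}.\tag{7}
$$
Write $\Delta_dH(S)=H(S)-H(S\cup\{d\})$, and set $X_{dv}=0$ when $d$ and $v$ are on the same side.

(a) We have
$$
\Delta_dx_v^k(S)=X_{dv}F_{k,d}(S\cup\{v\})+\sum_{u\notin S\cup\{d\}}X_{uv}\,\Delta_dF_{k,u}(S\cup\{v\}).
$$
The claim follows by induction on $k$, from (7), the gradient bound and Hölder's inequality.

(b) We again use induction on $k$. Take $v\ne v'$ on the side of $x^k$. By (a), their field vectors are within $O(N^{-1/2})$ of
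$$
\Big(\sum_uX_{uv}F_{l,u}(\{v,v'\})\Big)_l\quad\text{and}\quad\Big(\sum_uX_{uv'}F_{l,u}(\{v,v'\})\Big)_l .
$$
Condition on all variables not involving $v$ or $v'$. These two vectors are then independent sums of independent terms, and they are independent of the marks at $v,v'$. Their covariance converges to (6) by the induction hypothesis, applied to the graph without $v,v'$. Lyapunov's condition follows from (a). Hence $(y_v,x_v)$ and $(y_{v'},x_{v'})$ converge to two independent copies of the limit law. Exchangeability and (a) give the claim.

(c) The limit law does not charge the closed set where an instruction $F$ fails to be $C^1$. So if $x=x_v(S)$ and $\delta=O(N^{-1/2})$ in every $L^p$, uniform continuity of $\nabla F$ on compact sets avoiding that set, together with (a), gives
$$
F(x+\delta)-F(x)=\nabla F(x)\cdot\delta+o(N^{-1/2}).\tag{8}
$$
We deduce that, for distinct $v,d,d'\notin S$,
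$$
\Delta_d\Delta_{d'}F_{k,v}(S)=o(N^{-1/2}).\tag{9}
$$
Indeed, three applications of (8) reduce (9) to the same bound for the fields. The second difference of a field $x_v^l(S)$ consists of a sum $\sum_uX_{uv}\Delta_d\Delta_{d'}F_{l,u}(S\cup\{v\})$ and at most two terms of size $O(1/N)$. So (9) follows by induction from (7).

Now fix $v$. The difference to be estimated is $\sum_uX_{uv}\Delta_vF_{k,u}$. For each argument $x^l$ of $F_k$,
$$
\Delta_vx_u^l=X_{uv}F_{l,v}(\{u\})+e_u^l,\qquad e^l_u=\sum_{v'\ne v}X_{uv'}\,\Delta_vF_{l,v'}(\{u\}).
$$
By (8) and (a), that difference equals
$$
\sum_l\Big[F_{l,v}\sum_uX_{uv}^2\,\partial_lF_{k,u}(\{v\})+\sum_uX_{uv}\,\partial_lF_{k,u}(\{v\})\,e_u^l\Big]+o(1).
$$
The first inner sum converges to $\alpha_{(k)}\mathbb E\partial_lF_k$, by independence and (b).

Write the second inner sum as $\sum_uX_{uv}t_u$. Here $t_u=O(N^{-1/2})$ does not involve $X_{uv}$. For $u'\ne u$, define $t_u^{u'}$ by replacing $\{u\}$ with $\{u,u'\}$ in $e_u^l$. Then $t_u^{u'}$ involves neither $X_{uv}$ nor $X_{u'v}$. Moreover $t_u-t_u^{u'}=o(N^{-1/2})$, by (7) and (9). Therefore
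$$
\mathbb E[X_{uv}X_{u'v}t_ut_{u'}]=\mathbb E\big[X_{uv}X_{u'v}(t_u-t_u^{u'})(t_{u'}-t_{u'}^u)\big]=o(N^{-2}).
$$
The diagonal terms contribute $O(1/N)$, so the second inner sum tends to $0$ in $L^2$. All terms in (c) are bounded in every $L^p$ by (a), which completes the proof. ∎

### 3.3 On the optimal weights of a single neuron

Put $\hat\varphi=\varphi/\|\varphi\|$ and $\hat m=\mathbb E\hat\varphi$. For the rest of Section 3 we rescale the constraint in case (E) to $\sum_jw_j\le\hat mN$. The claimed limits then become $\kappa$ for the stability and $\hat\varphi(Z_{ab})$ for the weights.

Fix a neuron. Its inputs form the matrix $X$. Its labels $s_\mu$, with standardized versions $y_\mu$, are independent of $X$. Products of vectors below are entrywise. By (1),
$$
\chi:=\mathbb E\hat\varphi'=\sqrt\alpha\,\|\tau\|.
$$
Let $g(y,z)=\tau(s,z)/\chi=\bar g(z)+y\tilde g(z)$, so that $\alpha\,\mathbb Eg^2=1$. We run the following program:

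- the constant instruction $1$ on the inputs creates $z^0$;
- $U^t=g(y,z^t)$ creates $h^{t+1}$;
- $w^{t+1}=\hat\varphi(h^{t+1})$ creates $z^{t+1}$.

In the limit law all these fields are standard normal. The correlations $\rho_t=\mathbb Ez^tz^{t-1}$ satisfy $\rho_1=\hat m\ge0$ and $\rho_{t+1}=\mathcal F((\mathcal G+\mathcal K)(\rho_t))$. By Lemma A.1(iii), $\rho_t\to1$. Since $g$ is Lipschitz, for $t-t'$ fixed,
$$
\mathbb E(z^t-z^{t'})^2+\mathbb E(h^t-h^{t'})^2\to0\quad\text{as }t\to\infty .\tag{10}
$$

Proposition 3.2(c) gives $Xw^t=z^t+\tau(s,z^{t-1})+o(1)$ entrywise. Also $s(z+\tau(s,z)-\theta)=\max(\kappa,s(z-\theta))$. Hence, with high probability,
$$
\big\|s(Xw^t-\theta)-\max(\kappa,s(z^t-\theta))\big\|\le\epsilon_t\sqrt N,\qquad\text{where }\epsilon_t\to0.\tag{11}
$$
In particular, $(w^t,\theta)$ nearly minimizes the convex function
$$
L(w,\vartheta)=\frac1N\sum_\mu\big(\kappa-s_\mu(X_\mu w-\vartheta)\big)_+^2 .
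$$
By Proposition 3.2(b), $\|w^t\|^2/N\to1$, and a multiple $(1+o(1))w^t$ lies in $\mathcal W$.

We next show that all near-minimizers of $L$ lie in a thin shell. The proof pairs a leave-one-out martingale bound with a Lindeberg replacement, as in [8, 10], and treats the large coordinates separately, as in [21].

**Lemma 3.3.** *For all $R,\delta>0$ there is $c>0$ such that, with high probability, $L\ge c$ on the set*
$$
T=\Big\{(w,\vartheta):\ w\in\mathcal W,\ \|w\|\le R\sqrt N,\ |\vartheta|\le R,\ \big|\|w\|/\sqrt N-1\big|+|\vartheta-\theta|\ge\delta\Big\}.
$$

*Proof.* Let $M$ be large. For a set $A$ of $\lceil R^2N/M^2\rceil$ inputs, let $T_A$ be the part of $T$ on which $|w_j|\le M$ for all $j\notin A$. These sets cover $T$, and there are $\exp(o_M(1)N)$ of them, where $o_M(1)\to0$ as $M\to\infty$. For nonempty $T_A$, put
$$
\Phi_A=\min_{T_A}\sum_\mu\big(\kappa-s_\mu(X_\mu w-\vartheta)\big)_+ .
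$$
By the Cauchy–Schwarz inequality, it suffices to show that $\min_A\Phi_A\ge c'N$ with high probability.

• **Concentration.** Let $\Phi^{(\mu)}_A$ be the minimum without pattern $\mu$, attained at weights $w^{(\mu)}$ chosen independently of that pattern. Then
$$
0\le\Phi_A-\Phi_A^{(\mu)}\le\kappa+R+|X_\mu w^{(\mu)}|.
$$
The right side is sub-Gaussian given the other patterns. Reveal the patterns one at a time. The $\mu$-th martingale difference of $\Phi_A$ equals that of $\Phi_A-\Phi_A^{(\mu)}$, so it is conditionally sub-Gaussian. Thus
$$
\mathbb P(\Phi_A\le\mathbb E\Phi_A-aN)\le e^{-c_2a^2N},
$$
with $c_2>0$ independent of $M$. By a union bound, it remains to prove that $\mathbb E\Phi_A\ge c_1N$, with $c_1>0$ independent of all large $M$.

• **Lindeberg replacement.** Replacing the entries in the columns outside $A$ by $\mathcal N(0,1/N)$ variables changes $\mathbb E\Phi_A$ by $o(N)$. To see this, make three approximations:

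1. Restrict the minimum to an $\varepsilon$-net of $T_A$ in the variables $(w/\sqrt N,\vartheta)$, of size at most $(C/\varepsilon)^N$.
2. Replace $t_+$ by a function within $\varepsilon$ of it whose first three derivatives are bounded.
3. Replace the minimum by $-\beta^{-1}\log\sum\exp(-\beta\,\cdot)$.

The expected error is at most $CN(\varepsilon+\beta^{-1}\log(C/\varepsilon))$. The resulting function has third derivative at most $C(\varepsilon,\beta,M)$ in each entry to be replaced. Two moments match, so each of the $O(N^2)$ replacements costs $O(N^{-3/2})$. Let $N\to\infty$, then $\beta\to\infty$, then $\varepsilon\to0$.

• **Gaussian computations.** Split $w=(w_A,w')$, and put $v=X_Aw_A$ and $\sigma=\|w'\|/\sqrt N$. Use $t_+=\max_{0\le\omega\le1}\omega t$ and apply Gordon's inequality given $X_A$ and $s$. The term containing $g_0$ is $O(\sqrt N)$, so
$$
\mathbb E\Phi_A\ge\mathbb E\min_{T_A}\max_{\omega\in[0,1]^P}\Big[\omega\cdot e-\|\omega\|\frac{g'\cdot w'}{\sqrt N}\Big]-o(N),\qquad e_\mu=\kappa-s_\mu(v_\mu+\sigma g_\mu-\vartheta),
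$$
where $g,g'$ now denote standard Gaussian vectors. The inner maximum is always nonnegative.

With high probability, uniformly on $T_A$,
$$
g'\cdot w'\le N\big(\pi(\sigma)+o(1)\big),\qquad \pi(\sigma):=B\hat m+\sigma\|\varphi\| .
$$
In case (S) this is the Cauchy–Schwarz inequality. In case (E), first use $g'_jw_j\le Bw_j+(g'_j-B)_+w_j$.

Choose $\omega=(e_+\wedge\Lambda)/\Lambda$ and put $\varrho^2=N^{-1}\|e_+\wedge\Lambda\|^2$. The bracket is then at least
$$
(N/\Lambda)\,\varrho\,\big(\varrho-\pi(\sigma)-o(1)\big).\tag{12}
$$

We claim that $\big(\alpha\,\mathbb E(e_1)_+^2\big)^{1/2}-\pi(\sigma)\ge c_0>0$ on $T_A$, with $c_0$ independent of $N$, $A$ and $M$. Suppose not, and take a sequence along which the limit superior of the left side is at most $0$. The variables $v_1$ are centered and uniformly sub-Gaussian, with variance $\|w_A\|^2/N$. So we may assume that $\sigma$ and $\vartheta$ converge, and that $v_1$ converges in law and in moments.

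By Jensen's inequality in $v_1$, the left side is at least the function $\Gamma(\sigma,\vartheta)$ of Lemma A.1(ii). That lemma forces $(\sigma,\vartheta)\to(1,\theta)$, and equality holds in Jensen's inequality in the limit. The function $t\mapsto\mathbb E(\kappa-s(t+G-\theta))_+^2$ is strictly convex, so $v_1\to0$. Hence $\|w\|/\sqrt N\to1$, contradicting the definition of $T$. This proves the claim.

The fourth moment of $e_1$ is uniformly bounded. We can therefore fix $\Lambda$, independently of $M$, so that truncation at $\Lambda$ lowers $(\alpha\,\mathbb E(e_1)_+^2)^{1/2}$ by at most $c_0/8$.

For fixed $(w_A,\sigma,\vartheta)$, the variable $N\varrho^2$ is a sum of $P$ i.i.d. terms bounded by $\Lambda^2$. With high probability, $\varrho$ is $C$-Lipschitz in $(w_A/\sqrt N,\sigma,\vartheta)$, and this parameter has dimension $o_M(1)N$. For large $M$, Hoeffding's inequality and a net therefore give $\varrho\ge\pi(\sigma)+c_0/2$ uniformly, with high probability. Since $\pi\ge0$, (12) yields $\mathbb E\Phi_A\ge Nc_0^2/(8\Lambda)$ for large $N$. ∎

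We also need to turn approximate solutions into exact ones. Let $\mathbf M$ be the $(P+n)\times n$ matrix obtained by stacking $\operatorname{diag}(s)X$ on the identity. The next proof uses the standard treatment of compressible vectors [23].

**Lemma 3.4.** *There are $c,\delta_0>0$ such that the following holds with high probability. If $a>0$, $\mathbf Mw\ge b+a\mathbf 1-e$ and $\|e\|\le a\delta_0\sqrt N$, then $\mathbf Mw'\ge b$ for some $w'$ with $\|w'-w\|\le\|e\|/c$. The same holds with only the first $P$ rows of $\mathbf M$.*

*Proof.* We first show that
$$
\|\mathbf M^\top\omega\|\ge c\|\omega\|\quad\text{whenever}\quad\|\omega\|_1\le\delta_0\sqrt N\|\omega\|.\tag{13}
$$
Write $\mathbf M^\top\omega=X^\top(s\omega_1)+\omega_2$, and suppose first that $\omega$ has at most $\delta_1N$ nonzero entries. Fix a unit vector $\omega_1$ and a set of at least $N/2$ inputs. By Bernstein's inequality, the restriction of $X^\top(s\omega_1)$ to that set has norm at least $1/2$, except with probability $e^{-c'N}$.

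Apply this to the complement of the support of $\omega_2$. For small $\delta_1$, a net and a union bound over supports give $\|\mathbf M^\top\omega\|\ge\|\omega_1\|/4$ for all such $\omega$. Since also $\|\mathbf M^\top\omega\|\ge\|\omega_2\|-C\|\omega_1\|$, we get the desired bound for sparse vectors. A general $\omega$ is within $\|\omega\|_1/\sqrt{\delta_1N}$ of a sparse vector, so (13) follows for small $\delta_0$ after decreasing $c$.

By the minimax theorem,
$$
\max_{\|d\|\le\|e\|/c}\ \min_{\omega\ge0,\ \|\omega\|_1=1}\omega\cdot(\mathbf Md+a\mathbf 1-e)=\min_{\omega\ge0,\ \|\omega\|_1=1}\Big[\frac{\|e\|}c\|\mathbf M^\top\omega\|+a\|\omega\|_1-\omega\cdot e\Big].
$$
If $\omega$ satisfies the condition in (13), the first term is at least $\|e\|\|\omega\|$. Otherwise the second term is. So the value is nonnegative, and we take $w'=w+d$. For the last assertion, restrict to $\omega_2=0$. ∎

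**Proposition 3.5.** *The maximal stability converges to $\kappa$ in probability. For every $\delta>0$ there are $\varepsilon>0$ and $t_0$ such that, for each $t\ge t_0$, with high probability every $(w,\vartheta)\in\mathcal W\times\mathbb R$ of stability at least $\kappa-\varepsilon$ satisfies*
$$
\|w-w^t\|/\sqrt N+|\vartheta-\theta|\le\delta .
$$

*Proof.* We may assume $\delta<1$. Apply Lemma 3.3 with $R=|\theta|+3$ and a tolerance $\delta'$ much smaller than $\delta^2$, and let $c$ be the resulting constant. Let $\tilde w=(1+o(1))w^t\in\mathcal W$. For large $t$ and small $\varepsilon$, (11) shows that $L<c$ at both $(\tilde w,\theta)$ and $(w,\vartheta)$. By convexity, $L<c$ on the segment between them.

If the conclusion fails, this segment contains a point $(w_1,\vartheta_1)$ with $\|w_1-\tilde w\|/\sqrt N+|\vartheta_1-\theta|=\delta/2$. By Lemma 3.3, $|\vartheta_1-\theta|<\delta'$, and the norms of $\tilde w$, $w_1$ and their midpoint all lie within $\delta'\sqrt N$ of $\sqrt N$. The parallelogram identity gives $\|w_1-\tilde w\|^2\le16\delta'N$, a contradiction.

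Next, suppose that $(w,\vartheta)$ has stability at least $\kappa+a$, with $a>0$. Then both $w$ and $w\kappa/(\kappa+a)$ are within $\delta\sqrt N$ of $w^t$. This is impossible when $\delta$ is small compared with $a$, which proves the upper bound.

For the lower bound, let $a>0$ be small and put $w=w^t+a\mathbf 1$. We have $(a|x|-\sqrt a)_+\le a^{3/2}x^2$, and $N^{-1}\sum_\mu(X\mathbf 1)_\mu^4\to3\alpha$. Together with (11), for large $t$ this gives
$$
s(Xw-\theta)\ge(\kappa-\sqrt a)\mathbf 1-e,\qquad\|e\|\le Ca^{3/2}\sqrt N .
$$
In case (E) we also have $w\ge a\mathbf 1$. Lemma 3.4 now provides $w'$ within $O(a\sqrt N)$ of $w^t$, nonnegative in case (E), such that $(w',\theta)$ has stability at least $\kappa-\sqrt a-a$. Multiplying this pair by $1-O(a)$ makes it admissible. Let $a\to0$. ∎

### 3.4 On the covariance of reciprocal fields

For fixed $X$, the vector $U^t$ is a function of the labels $y$. Let $\mathbb E_y$ denote expectation given $X$, and put $D^t=\mathbb E_y[U^ty^\top]$.

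• **Overlaps.** Run the iteration for both $y$ and $y^p$. The two runs form one program, with marks $(y_\mu,y^p_\mu)$. By Proposition 3.2(b),
$$
N^{-1}U^t(y)\cdot U^t(y^p)\to q^t(p)\quad\text{in }L^1,\tag{14}
$$
where
$$
q^t(p)=(\mathcal G+p\mathcal K)(r^t(p)),\qquad r^0(p)=1,\qquad r^{t+1}(p)=\mathcal F(q^t(p)).
$$
Each $q^t$ is a power series with nonnegative coefficients summing to $1$. By Lemma A.1(iv), $r_t:=r^t(0)\to r$ and $\gamma_t:=q^t(0)\to\gamma$.

The expectation of the left side of (14) is a polynomial in $p$ with nonnegative coefficients of bounded sum. Its coefficients therefore converge to those of $q^t$. In particular, $N^{-1}\mathbb E\|D^t\|_F^2\to\beta_t:=(q^t)'(0)$. Differentiating the recursion gives
$$
\beta_t=\mathcal K(r_t)+\mathcal G'(r_t)\mathcal F'(\gamma_{t-1})\beta_{t-1},\qquad\text{so}\qquad\beta_t\to\beta:=\frac{\mathsf b}{1-\mathsf a\mathsf c}.\tag{15}
$$
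Thus $\gamma+\beta\le1$. The Cauchy–Schwarz inequality gives $\mathsf d^2\le\mathsf a\mathsf b$, so $\lambda\le\beta$ and $\gamma+\lambda\le1$. Also $\lambda\ge\mathsf b>0$, because $\tilde\tau>0$.

Overlaps determine the Frobenius norm of $D^t$. To find the trace of its square, we approximate $D^t$ by a matrix whose transpose we can compute.

**Proposition 3.6.** $\displaystyle\lim_{t\to\infty}\limsup_{N\to\infty}\mathbb E\big|N^{-1}\operatorname{tr}(D^t)^2-\lambda\big|=0.$

*Proof.* • **Fields that do not depend on the labels.** Put $\bar z^0=z^0$. Let the instruction $\mathbb E_G\,\bar g(\bar z^t+\sqrt{1-r_t}\,G)$ create $\bar h^{t+1}$, and let $\mathbb E_G\,\hat\varphi(\bar h^{t+1}+\sqrt{1-\gamma_t}\,G)$ create $\bar z^{t+1}$. By induction from (6), the limit law satisfies
$$
\operatorname{Var}\bar z^t=\operatorname{Cov}(\bar z^t,z^t)=r_t,\qquad\operatorname{Var}\bar h^{t+1}=\operatorname{Cov}(\bar h^{t+1},h^{t+1})=\gamma_t .
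$$
Fix $K$ and $t>K+1$, and define
$$
a=\mathbb E_G\,\bar g'(\bar z^t+\sqrt{1-r}\,G),\qquad b=\mathbb E_G\,\tilde g(\bar z^t+\sqrt{1-r}\,G),\qquad c=\mathbb E_G\,\hat\varphi'(\bar h^t+\sqrt{1-\gamma}\,G).
$$
These are smooth functions of the barred fields, and $a$ and $c$ are bounded. As $t\to\infty$,
$$
\alpha\,\mathbb Ea^2\to\mathsf a,\qquad\alpha\,\mathbb Eb^2\to\mathsf b,\qquad\mathbb Ec^2\to\mathsf c,\qquad\alpha\,\mathbb Eab\to\mathsf d.\tag{16}
$$
By (10), for $t-t'$ fixed we also have
$$
\alpha\,\mathbb E[\bar g'(z^{t'})a]\to\mathsf a,\qquad\alpha\,\mathbb E[\tilde g(z^{t'})b]\to\mathsf b,\qquad\mathbb E[\hat\varphi'(h^{t'})c]\to\mathsf c.\tag{17}
$$

• **A linear iteration.** For $e\in\{a,b\}$, extend the program as follows. Start from $v_e^0=ey$. For $1\le k\le K$, let $v_e^{k-1}$ create $\hat h_e^k$, let $c\hat h_e^k$ create $\hat z_e^k$, and put $v_e^k=a\hat z_e^k$.

Induction from (6) shows that, in the limit law, the hatted fields are uncorrelated with the barred fields, and hence independent of them. It also gives
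$$
\operatorname{Cov}(\hat z_e^k,\hat z_{e'}^l)=\mathbf 1_{k=l}\;\alpha\,\mathbb E[ee']\,(\mathbb Ec^2)^k(\alpha\,\mathbb Ea^2)^{k-1}.\tag{18}
$$
By this independence and $\mathbb Ey=0$, the derivatives of the new instructions with respect to barred fields have mean zero. Put $\bar a=\alpha\,\mathbb Ea$ and $\bar c=\mathbb Ec$. Proposition 3.2(c) then reads, up to entrywise errors $o(1)$,
$$
\hat h_e^1=X^\top v_e^0,\qquad\hat z_e^k=X(c\hat h_e^k)-\bar c\,v_e^{k-1},\qquad\hat h_e^{k+1}=X^\top v_e^k-\bar a\,c\hat h_e^k .
$$

Let $\mathbf a,\mathbf b,\mathbf c$ be the diagonal matrices of the values of $a,b,c$. They depend on $X$ only. Solving the recursion gives $\|\hat z_e^k-Q_kv_e^0\|=o(\sqrt N)$ in every $L^p$, where $Q_k$ is defined as follows. Take the word
$$
X\mathbf cX^\top\mathbf aX\mathbf cX^\top\cdots\mathbf aX\mathbf cX^\top
$$
containing $k$ letters $\mathbf c$. Choose any family, possibly empty, of non-overlapping blocks $X\mathbf cX^\top$ and $X^\top\mathbf aX$. Replace these blocks by $-\bar c$ and $-\bar a$ respectively, and sum over all families. The recursion above sorts this sum according to whether the leftmost letter belongs to a chosen block. Transposition maps the word to itself and permutes the families, so $Q_k$ is symmetric.

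Define
$$
\tilde D=\mathbf b+\sum_{k=1}^K\mathbf aQ_k\mathbf b .
$$
Up to errors of norm $o(\sqrt N)$,
$$
\tilde Dy=by+\sum_{k=1}^Ka\hat z_b^k,\qquad\tilde D^\top y=by+\sum_{k=1}^Kb\hat z_a^k.\tag{19}
$$

• **$\tilde D$ approximates $D^t$.** In this step we take $N\to\infty$ and then $t\to\infty$. Put $\beta^K=\mathsf b\sum_{k=0}^K(\mathsf a\mathsf c)^k$. By (16), (18) and (19),
$$
N^{-1}\mathbb E\|\tilde D\|_F^2=N^{-1}\mathbb E\|\tilde Dy\|^2\to\beta^K.
$$
Next, as $N\to\infty$,
$$
N^{-1}\mathbb E\operatorname{tr}(\tilde D^\top D^t)=N^{-1}\mathbb E[U^t\cdot\tilde Dy]\to\sum_{k=0}^K\pi_{t,k},\qquad\pi_{t',k}:=\alpha\,\mathbb E[g(y,z^{t'})v_b^k].
$$
We have $\pi_{t',0}=\alpha\,\mathbb E[\tilde g(z^{t'})b]$. For $k\ge1$, two Gaussian integrations by parts and (6) give
$$
\pi_{t',k}=\alpha\,\mathbb E[\bar g'(z^{t'})a]\operatorname{Cov}(z^{t'},\hat z_b^k)=\alpha\,\mathbb E[\bar g'(z^{t'})a]\;\mathbb E[\hat\varphi'(h^{t'})c]\;\pi_{t'-1,k-1}.
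$$
So $\pi_{t,k}\to\mathsf b(\mathsf a\mathsf c)^k$, by (17). Combining this with (15),
$$
\lim_{t\to\infty}\lim_{N\to\infty}N^{-1}\mathbb E\|D^t-\tilde D\|_F^2=\beta-\beta^K.\tag{20}
$$

• **The trace.** We have $\operatorname{tr}\tilde D^2=\mathbb E_y[(\tilde D^\top y)\cdot(\tilde Dy)]$. By (18), (19) and Proposition 3.2(b), $N^{-1}\operatorname{tr}\tilde D^2$ converges in $L^1$ to
$$
\alpha\,\mathbb Eb^2+(\alpha\,\mathbb Eab)^2\sum_{k=1}^K(\mathbb Ec^2)^k(\alpha\,\mathbb Ea^2)^{k-1}.
$$
This tends to $\lambda$ as $t\to\infty$ and then $K\to\infty$. Finally,
$$
|\operatorname{tr}(D^t)^2-\operatorname{tr}\tilde D^2|\le\|D^t-\tilde D\|_F\big(\|D^t\|_F+\|\tilde D\|_F\big),
$$
and the right side of (20) tends to $0$ as $K\to\infty$. ∎

### 3.5 Proof of Theorem 2.1

The statement about $\kappa_i^*$ is part of Proposition 3.5.

Run the iteration of Subsection 3.3 at every neuron. Let $h_{ij}^t$ be the field at input $j$ in the problem of neuron $i$, and put $W_{ij}^t=\hat\varphi(h_{ij}^t)$. Fix $k$, let $X$ consist of the inputs $k+1,\dots,N$, and let $U^t$ be the corresponding map. Deleting finitely many inputs and using Proposition 3.2(a), we get
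$$
h_{ij}^{t+1}=N^{-1/2}\,\xi_j\cdot U^t(\xi_i)+O(N^{-1/2})\qquad(i\ne j,\ \ i,j\le k).
$$
The map $U^t$ is the same for all $i\le k$, and it is independent of $\xi_1,\dots,\xi_k$.

We check the hypotheses of Lemma 3.1 conditionally on $X$. Hypothesis (i) holds in probability, by (14). For (ii), note that $U_\mu^t(\{\nu\})$ does not depend on $y_\nu$, so
$$
I_\nu\le\mathbb E_y(U_\nu^t)^2+\sum_{\mu\ne\nu}\mathbb E_y\big(U_\mu^t-U_\mu^t(\{\nu\})\big)^2 .
$$
By Proposition 3.2(a), $\mathbb EI_\nu^2=O(1)$, and the expression in (ii) has expectation $O(1/N)$. Every subsequence thus has a further subsequence along which (i) and (ii) hold almost surely.

The three conditional covariances in Lemma 3.1 converge to $1$, $\gamma$ and $\lambda$ as $N\to\infty$ and then $t\to\infty$, by (14) and Proposition 3.6. They are the covariances of (4). Hence, for bounded Lipschitz $\psi$,
$$
\lim_{t\to\infty}\limsup_{N\to\infty}\big|\mathbb E\psi\big((W_{ab}^t)_{a\ne b\le k}\big)-\mathbb E\psi\big((\hat\varphi(Z_{ab}))_{a\ne b\le k}\big)\big|=0 .
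$$
Apply this with $2k$ in place of $k$ as well. The array $W^t$ is exchangeable, and sub-arrays of $Z$ on disjoint index sets are independent. So the empirical average in the theorem, computed for $W^t$, converges to the stated limit in $L^2$ as $N\to\infty$ and then $t\to\infty$.

It remains to replace $W^t$ by $J$. Fix $\delta>0$ and take $t$ large. The event in Proposition 3.5 concerns all nearly optimal weights at once, and it has the same probability at every neuron. By Markov's inequality and asymptotic optimality, with high probability all but $o(N)$ rows satisfy $\|J_i-W_i^t\|\le\delta\sqrt N$. The empirical averages for $J$ and $W^t$ then differ by at most $C_\psi\delta+o(1)$.

This proves the theorem for bounded Lipschitz $\psi$. The empirical measures therefore converge weakly in probability, which covers bounded continuous $\psi$. ∎

## 4 Relevance to models of memory

We return to the normalization of Section 2.

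### 4.1 The symmetry of Gardner's network

In case (S) we have $r=\gamma=0$, $\mathsf c=1$ and $\mathsf d^2=\mathsf a\mathsf b$. Distinct pairs of neurons therefore carry asymptotically independent weights.

**Corollary 4.1.** *For every asymptotically optimal signed network, in probability,*
$$
\frac{\sum_{i\ne j}J_{ij}J_{ji}}{\sum_{i\ne j}J_{ij}^2}\ \longrightarrow\ \lambda=\frac{(\mathbb E\tilde\tau)^2}{\mathbb E\tau^2-\mathbb P(\tau\ne0)^2}.
$$

*Proof.* The empirical second moment of the weights is at most $N/(N-1)$, and the limit law has second moment $1$. So the squares are asymptotically uniformly integrable, and Theorem 2.1 applies to these quadratic statistics. The formula follows from (3) and $\mathbb E\bar\tau'=-\mathbb P(\tau\ne0)$. ∎

For $f=1/2$ we have $\theta=0$, and
$$
\frac1\alpha=\mathbb E(\kappa+G)_+^2,\qquad\lambda=\frac{\big(\mathbb E(\kappa+G)_+\big)^2}{\mathbb E(\kappa+G)_+^2-\mathbb P(G<\kappa)^2}.
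$$
Thus $\lambda\to1$ as $\alpha\downarrow0$, $\lambda\approx0.964$ at $\kappa=1$ (where $\alpha\approx0.52$), and $\lambda\to2/\pi$ as $\alpha\uparrow2$. The solution built in Proposition 3.5 has threshold $0$ in this case. The result therefore also covers the maximal-stability rule without thresholds [14].

### 4.2 Excitatory networks

To count connections we must distinguish zero weights from small ones. Call a pattern *tight* at neuron $i$ if it attains the minimum defining the stability. Call a row *basic* if it has no more nonzero weights than tight patterns. Every extreme point of the optimal set is basic. Indeed, at least $N$ of its defining inequalities are equalities, and these come from zero weights, tight patterns and the one constraint on the sum.

**Corollary 4.2.** *Let $J$ be an asymptotically optimal excitatory network with basic rows, and draw an edge $j\to i$ when $J_{ij}>0$. The density of every fixed induced directed subgraph converges in probability to its probability in the graph with edges $\{Z_{ij}>B\}$. In particular, in the limit:*

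1. *The connection probability is $p=\mathbb P(G>B)<1/2$.*
2. *The fraction of reciprocally connected pairs is $\mathbb P(Z_{12}>B,\ Z_{21}>B)>p^2$.*
3. *The mean weight of a reciprocated connection is strictly larger than that of an unreciprocated one.*
4. *In-degrees divided by $N$ concentrate at $p$. Out-degrees divided by $N$ have the nondegenerate law of $\mathbb P(\sqrt\gamma\,Y+\sqrt{1-\gamma}\,G>B\mid Y)$, with $Y$ standard normal.*

*Proof.* Work in the scale of Subsection 3.3, fix a small $\delta$, and take $t$ large. By Proposition 3.5 and (11), at all but $o(N)$ neurons the vector $s(Xw-\vartheta)$ is within $C\delta\sqrt N$ of $\max(\kappa,s(z^t-\theta))$, and the stability is at most $\kappa+\delta$. Such a neuron has at most
$$
N\big[\alpha\,\mathbb P\big(s(G-\theta)\le\kappa+2\sqrt\delta\big)+C^2\delta+o(1)\big]
$$
tight patterns. Let $\delta\to0$. The last equation in (1) and the basic property show that the density of nonzero weights is at most $p+o(1)$.

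By Theorem 2.1, the density of weights above $\varepsilon$ converges to a number that tends to $p$ as $\varepsilon\downarrow0$. Weights in $(0,\varepsilon]$ are thus negligible, and the subgraph densities converge. Mean weights converge too, because each row sums to at most $N$ and the limit law has mean $1$.

Claim 1 follows from $B>0$. In case (E) we have $\gamma>0$ by Lemma A.1(iv), so $0<\lambda<1$. Hence $\mathbb P(Z_{21}>B\mid Z_{12})$ is strictly increasing in $Z_{12}$, which gives claims 2 and 3. The moments of the degree distributions are, up to $o(1)$, densities of stars, so claim 4 follows from (4). ∎

In Brunel's formulation the threshold is fixed and the total weight is free. One maximizes $K$ subject to $w\ge0$ and $s_i^\mu(\sum_jw_j\eta_j^\mu-fN)\ge K$. The limit is the same, for the following reason.

Rescale a solution with $K>0$ so that $\sum_jw_j=N$, and let $\vartheta$ be its threshold in our coordinates. Average the constraints over each label class and apply Hoeffding's inequality to the column means. This gives $|\vartheta|=O(\sqrt{\log N})$ with high probability, uniformly over such solutions. The rescaling factor is therefore $1+o(1)$. The same bound applies to our optimizer, so the two objectives agree asymptotically. Thus the rescaled optimizers of the fixed-threshold problem are asymptotically optimal in our sense. Its extreme points are basic, by the same count as above.

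## 5 Conclusion

The weight matrix of an optimal attractor network has a limit described by two correlations. The first, $\gamma$, links synapses leaving the same neuron. It vanishes for signed weights and is positive for excitatory ones. The second, $\lambda$, links reciprocal synapses and is always positive. In the excitatory model they yield sparsity, an excess of strong reciprocal connections and widely varying out-degrees, without any symmetry being imposed.

Our results concern networks at or near maximal stability. We have not treated typical solutions at a fixed suboptimal stability, sequence storage, or coding levels that vanish with $N$, and we give no rates of convergence.

## Appendix. The scalar equations

**Lemma A.1.**

*(i) The system (1) has a solution with $\kappa>0$, and with $B>0$ in case (E).*

*For any such solution, the following hold.*

*(ii) Let $\sigma\in[0,1]$ in case (S) and $\sigma\ge0$ in case (E). The function*
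$$
\Gamma(\sigma,\vartheta)=\big(\alpha\,\mathbb E(\kappa-s(\sigma G-\vartheta))_+^2\big)^{1/2}-B\hat m-\sigma\|\varphi\|
$$
*is nonnegative and vanishes only at $(1,\theta)$.*

*(iii) $\mathcal F((\mathcal G+\mathcal K)(\rho))>\rho$ for $0\le\rho<1$.*

*(iv) The map $\mathcal F\circ\mathcal G$ has a unique fixed point $r$ in $[0,1]$. Its iterates from $1$ converge to $r$, and $r<1$, $\gamma<1$, $\mathsf a\mathsf c<1$. In case (S), $r=\gamma=0$. In case (E), $\gamma>0$.*

*Proof.* For each $\kappa\ge0$, the equation $\mathbb E\tau=0$ characterizes the unique minimizer $\theta$ of $\mathbb E\tau^2$, and this minimizer is continuous in $\kappa$. The minimum increases continuously and strictly from $1/\alpha_0$ to $\infty$. Gaussian integration by parts gives $-\mathbb E[G\tau]=\mathbb P(\tau\ne0)$. Hence, at the minimizer,
$$
\mathbb E\tau^2=\kappa\,\mathbb E|\tau|+\mathbb P(\tau\ne0).\tag{21}
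$$
In case (E), write $H(B)=\mathbb P(G>B)$. Then
$$
H(B)=\mathbb E\varphi'=\mathbb E[G\varphi]=\mathbb E\varphi^2+B\,\mathbb E\varphi.\tag{22}
$$

(i) Case (S) is immediate. In case (E), the function $c(B)=H(B)^2/\mathbb E\varphi^2$ satisfies $c(0)=1/2>\alpha/\alpha_0$ and tends to $0$ at infinity. Let $B_1>0$ be the first point at which $c=\alpha/\alpha_0$. On $[0,B_1]$, the first two equations of (1) define a continuous function $\kappa(B)$, which vanishes only at $B_1$.

At $B=0$, (21) gives $\alpha\,\mathbb P(\tau\ne0)<1/2=H(0)$. At $B_1$, (21) and (22) give $\alpha\,\mathbb P(\tau\ne0)=c(B_1)>H(B_1)$. The intermediate value theorem provides a solution.

(ii) In case (S), for $\sigma>0$, factor out $\sigma$. The claim then follows from the uniqueness of $\theta$ and the strict monotonicity in $\kappa$ noted above. The case $\sigma=0$ is clear.

In case (E), $\Gamma$ is convex, and $\Gamma(1,\theta)=0$ by (1) and (22). At this point $\partial_\vartheta\Gamma$ is a multiple of $\mathbb E\tau=0$, and
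$$
\partial_\sigma\Gamma=\frac{\alpha\,\mathbb P(\tau\ne0)}{\sqrt\alpha\,\|\tau\|}-\|\varphi\|=0 .
$$
So $(1,\theta)$ is a minimizer. At a second minimizer $(\sigma,\vartheta)$, the equality case of Minkowski's inequality would make $(\kappa-s(\sigma G-\vartheta))_+$ proportional to $(\kappa-s(G-\theta))_+$. Comparing the kinks for $s=\pm1$ forces $(\sigma,\vartheta)=(1,\theta)$.

(iii) By Hermite expansion, $\mathcal F,\mathcal G,\mathcal K$ are power series with nonnegative coefficients, and $\frac{d}{d\rho}\langle a,a\rangle_\rho=\langle a',a'\rangle_\rho$. So $Q=\mathcal F\circ(\mathcal G+\mathcal K)$ is convex, with $Q(1)=1$ and
$$
Q'(1)=\frac{\alpha\,\mathbb P(\tau\ne0)\,\mathbb E(\varphi')^2}{(\mathbb E\varphi')^2}.
$$
This equals $1$ in case (E), and is less than $1$ in case (S) by (21). Hence $Q(\rho)\ge\rho$. Equality at some $\rho<1$ would make $Q$ the identity on an interval, and therefore everywhere. But $Q(0)>0$, because $\mathcal K(0)>0$.

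(iv) The map $\mathcal F\circ\mathcal G$ is nonnegative, increasing and convex. It is less than $1$ at $1$, since $\mathcal G(1)=1-\mathcal K(1)<1$. It therefore has exactly one fixed point, its slope $\mathsf a\mathsf c$ there is less than $1$, and its iterates from $1$ decrease to that point.

In case (S), $\mathcal F(0)=\mathcal G(0)=0$. In case (E), $\mathcal F(0)=\hat m^2>0$, so $r>0$. Since $\mathcal G'(0)=\mathbb P(\tau\ne0)^2/\mathbb E\tau^2>0$, we get $\gamma>0$. ∎

## References

[1] A. Alemi, C. Baldassi, N. Brunel, R. Zecchina. A three-threshold learning rule approaches the maximal capacity of recurrent neural networks. arXiv:1508.00429.

[2] M. Bayati, A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inform. Theory* 57 (2011).

[3] P. Bellec, T. Koriyama. Asymptotics of resampling without replacement in robust and logistic regression. Preprint (2024).

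[4] E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.* 325 (2014).

[5] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.

[6] N. Brunel. Is cortical connectivity optimized for storing information? *Nature Neuroscience* 19 (2016), 749–755, with Supplementary Notes.

[7] N. Brunel, V. Hakim, P. Isope, J.-P. Nadal, B. Barbour. Optimal information storage and the distribution of synaptic weights: perceptron versus Purkinje cell. *Neuron* 43 (2004).

[8] S. Chatterjee. A simple invariance theorem. Preprint (2005).

[9] W.-K. Chen, S. Tang. On convergence of the cavity and Bolthausen's TAP iterations to the local magnetization. arXiv:2011.00495.

[10] N. El Karoui, H. Kösters. Geometric sensitivity of random matrix results: consequences for shrinkage estimators of covariance and related statistical methods. arXiv preprint (2011).

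[11] E. Gardner. The space of interactions in neural network models. *J. Phys. A* 21 (1988).

[12] E. Gardner, H. Gutfreund, I. Yekutieli. The phase space of interactions in neural networks with definite symmetry. *J. Phys. A* 22 (1989), 1995–2008.

[13] Y. Gordon. Some inequalities for Gaussian processes and applications. *Israel J. Math.* 50 (1985).

[14] W. Krauth, M. Mézard. Learning algorithms with optimal stability in neural networks. *J. Phys. A* 20 (1987), L745–L752.

[15] W. Krauth, J.-P. Nadal, M. Mézard. The roles of stability and symmetry in the dynamics of neural networks. *J. Phys. A* 21 (1988), 2995–3011.

[16] M. Mézard. The space of interactions in neural networks: Gardner's computation with the cavity method. *J. Phys. A* 22 (1989), 2181–2190.

[17] A. Montanari, F. Ruan, B. Saeed, Y. Sohn. Universality of max-margin classifiers. Preprint (2023).

[18] E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171 (2010).

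[19] I. Nourdin, G. Peccati. *Normal Approximations with Malliavin Calculus.* Cambridge University Press, 2012.

[20] I. Nourdin, G. Peccati, G. Reinert. Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. *Ann. Probab.* 38 (2010).

[21] S. Oymak, J. Tropp. Universality laws for randomized dimension reduction, with applications. *Inf. Inference* 7 (2018).

[22] G. Peccati, C. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. *Séminaire de Probabilités XXXVIII* (2005).

[23] M. Rudelson, R. Vershynin. The Littlewood–Offord problem and invertibility of random matrices. *Adv. Math.* 218 (2008).

[24] M. Shcherbina, B. Tirozzi. Rigorous solution of the Gardner problem. *Comm. Math. Phys.* 234 (2003).

[25] S. Song, P. J. Sjöström, M. Reigl, S. Nelson, D. Chklovskii. Highly nonrandom features of synaptic connectivity in local cortical circuits. *PLoS Biology* 3 (2005).

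[26] M. Stojnic. Another look at the Gardner problem. Preprint (2013).

[27] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.

[28] D. Zhang, C. Zhang, A. Stepanyants. Robust associative learning is sufficient to explain the structural and dynamical properties of local cortical circuits. *J. Neurosci.* 39 (2019).
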